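# Brieskorn spheres are not of contact type in $\mathbb R^4$: a proof without Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mark and Tosun proved that no Brieskorn homology sphere, with its standard orientation, is a hypersurface of contact type in symplectic $\mathbb R^4$. We give a short proof in which neither Floer homology nor gauge theory appears. Convex surfaces and handle attachments reduce the theorem to the classical description of the symplectic fillings of $S^3$. The proof applies to every Seifert fibred space over $S^2$ with negative Euler number, other than $S^3$.

## 1. Introduction

A closed connected hypersurface in $(\mathbb R^4,\omega_{std})$ has *contact type* if it is transverse to a Liouville vector field defined near it. We orient it as the boundary of the compact domain it encloses.

**Theorem 1.** *Let $Y\not\cong S^3$ be a Seifert fibred space over $S^2$ with Euler number $e<0$. Then $Y$ is not orientation-preserving diffeomorphic to a hypersurface of contact type in $(\mathbb R^4,\omega_{std})$.*

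Let $n\ge3$ and let $a_1,\dots,a_n\ge2$ be pairwise coprime. The Brieskorn sphere $\Sigma(a_1,\dots,a_n)$, oriented as a singularity link, is Seifert fibred over $S^2$ with $e=-1/(a_1\cdots a_n)$ [NR]. It has at least three exceptional fibres, so it is not $S^3$. Thus Theorem 1 contains the full theorem of Mark and Tosun [MT, Theorem 1.1].

### Previous proofs

I know of two earlier proofs.

Mark and Tosun [MT] obstruct embeddings with the Heegaard Floer contact invariant. Their obstruction rests on the isomorphisms between Heegaard Floer, embedded contact and monopole Floer homology, and on Echeverria's naturality theorem. To apply it they use the $\tau$-invariants of Hedden and Raoux, Donaldson's diagonalisation theorem, the Floer homology of plumbings, and a convex surface estimate of twisting numbers.

Cavallo and Matkovič [CM, Theorem 1.1] classify the fillable contact structures on the Seifert spaces over $S^2$ with $e<0$. They use convex surfaces, Farey arithmetic, lattice cohomology and knot Floer homology. Combining the classification with the Floer obstruction of [MT], they obtain a second proof and some extensions [CM, Corollary 1.5].

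### The new proof

A *Legendrian fibre* is a Legendrian knot smoothly isotopic to a regular fibre. Its *twisting* is its contact framing minus the framing given by nearby fibres. For $Y$ as in Theorem 1 we prove two statements.

**Proposition 2.** *If $(Y,\xi)$ is strongly fillable, every Legendrian fibre has negative twisting.*

**Proposition 3.** *If $\xi$ is tight and every Legendrian fibre has negative twisting, then $(Y,\xi)$ has an exact filling with $b_2>0$.*

If $Y$ had contact type in $\mathbb R^4$, we could replace its inside by this filling. That would give an exact filling of $S^3$ with $b_2>0$, which is impossible.

Both statements also follow from the classification in [CM], which we do not use. What is new is the proof.

* Proposition 2, proved in [CM] by Floer homology, is proved here by attaching symplectic handles until the boundary becomes $S^3$.
* Proposition 3 is reduced to a few lines about spherical triples. We never compute or estimate the maximal twisting, and we do not count or distinguish contact structures on $Y$.
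* The Floer obstruction used in both earlier proofs is replaced by the theorem on fillings of $S^3$.

Several ideas are borrowed. The plan for Proposition 2 is modelled on Etnyre's obstruction to planarity [Et] and Wendl's proof of it by a cobordism to $S^3$ [Wen]. Steps 1 and 2 of Section 4 are due to Giroux [Gi2], Massot [Ma] and Ghiggini [Gh], and we include their proofs. The surgery description we reach for $q\ge2$ also appears in [CM]. The final gluing is standard; compare [MT, §5.1].

## 2. Conventions and quoted results

Contact structures are positive and cooriented. A *filling* is a connected strong symplectic filling.

**Slopes.** For a solid torus $V$ in an oriented 3-manifold, choose a basis $(c,f)$ of $H_1(\partial V)$ that is positive when $\partial V$ is oriented as the boundary of the *complement* of $V$. The class $ac+bf$ has slope $b/a\in\mathbb Q\cup\{\infty\}$. Two slopes are *adjacent* if their primitive classes form a basis. A change of basis carries any ordered pair of adjacent slopes to any other. Intervals are cyclic: $(r,s)$ runs upwards from $r$ to $s$, through $\infty$ if necessary.

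For example, consider the tube
$$U(s)=\{|z|^2\le s\}\times S^1,\qquad \xi=\ker(dt+|z|^2\,d\arg z),$$
with $c$ the clockwise meridian and $f$ the $t$-circle. Its meridian has slope $0$, and the characteristic foliation of its boundary has slope $s$.

**Seifert spaces.** Write
$$Y=(P\times S^1)\cup V_1\cup\dots\cup V_n,\qquad n\ge 2,$$
where $P\subset\mathbb R^2$ is a disc with $n-1$ holes. On $T_i=\partial V_i$ use the basis $(c_i,f)$, where $c_i$ is an oriented component of $\partial P$ and $f$ is the fibre. The solid torus $V_i$ has meridian slope $r_i\in\mathbb Q$, possibly an integer, and $e=\sum r_i$. By changing the trivialisation of $P\times S^1$ we can shift the slopes on the tori $T_i$ by any integers with sum zero.

If $e\ne0$, then $Y$ is a rational homology sphere. In the complement of a regular fibre, its meridian is rationally homologous to $\sum c_i=-ef$. So two regular fibres have linking number $-1/e$. In particular, the twisting of a Legendrian fibre does not depend on the isotopy taking it to a fibre.

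**Fillings.** We quote the following facts.

* **(F1)** A filling of any contact structure on $S^3$ is diffeomorphic to a blow-up of $B^4$. An exact filling is diffeomorphic to $B^4$ [Gr, El1, El2, Mc].
* **(F2)** Weakly fillable contact structures are tight [Gr, El1]. A weak filling of a rational homology sphere can be deformed near its boundary to a strong one [OO, Lemma 1.1].
* **(F3)** Attaching a Weinstein 2-handle to a filling performs Legendrian surgery on its boundary. The result is a filling, and is exact if the original was [Wei].
* **(F4)** Suppose the boundary of a filling contains $U(s)$ with $s>1$. Attaching a 2-handle along its core, with framing of slope $1$, gives a weak filling whose contact structure is unchanged outside $U(s)$. This is Gay's transverse handle [Ga, Theorem 1.1]; see also [CET, Theorem 2.2].

**Solid tori.** We use basic convex surface theory [Ho, §3]: perturbation to a convex surface, flexibility and Legendrian realisation. A Legendrian curve $C$ on a convex surface with dividing set $\Gamma$ twists $-\frac12\#(C\cap\Gamma)$ times relative to the surface.

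We also quote three standard consequences of the Giroux–Honda classification on solid tori [Gi1, Ho]. Let $V$ be a tight solid torus with convex boundary, meridian slope $r$ and dividing slope $s$.

* **(T1)** We have $s\ne r$. Every slope in $(r,s]$ is the dividing slope of a boundary-parallel convex torus in $V$ with exactly two dividing curves [Ho, Proposition 4.16]. (Extra dividing curves are removed in pairs by bypasses on a meridian disc.)
* **(T2)** Suppose $r=0$, $s=1+1/k$ for an integer $k\geq1$, and $\partial V$ has two dividing curves. Then $V$ contains a concentric copy of $U(s')$ with $s'>1$. Indeed, there are exactly two tight structures with this boundary [Ho, Theorem 2.3 and Proposition 5.1]. They are the two coorientations of $U(s)$, with its boundary perturbed to be convex.
* **(T3)** Suppose $s$ is adjacent to $r$ and $\partial V$ has two dividing curves. Then $V$ is a standard neighbourhood of a Legendrian knot [Ho, Proposition 4.3]. Replacing $V$ by any tight solid torus with meridian slope $r'\in[r,s)$ amounts to Legendrian surgery on a link in $V$, which is nonempty if $r'\ne r$. (For $r'\neq r$ this is contact surgery with a negative coefficient [DG, Proposition 3].)

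## 3. Proof of Proposition 2

**Lemma 4.** *Let $X$ be a filling, and let $V\subset\partial X$ be a solid torus with convex boundary, meridian slope $r$ and dividing slope $s$. Let $r'\in(r,s)$ be adjacent to $r$. Then one can attach a 2-handle to $X$ to get a weak filling, in whose boundary $V$ is replaced by a solid torus with meridian slope $r'$. The contact structure changes only in the interior of $V$.*

*Proof.* Change basis so that $r=0$ and $r'=1$. For large $k$ we have $1+1/k\in(r,s)$. By (T1) and (T2), the interior of $V$ contains $U(s')$ with $s'>1$. Apply (F4). ∎

Let $X$ be a filling of $(Y,\xi)$, and suppose some Legendrian fibre has twisting $\ge0$. After stabilising it, we may assume the twisting is $0$. We will enlarge $X$ to a filling of $S^3$ containing a class of positive square. This contradicts (F1).

**Creating a positive class.** After an isotopy, $\xi=\ker(dx+y\,dt)$ on a fibred neighbourhood of our fibre. All the fibres with $y=0$ are Legendrian with twisting $0$. Set one of them, $L$, aside, and attach Weinstein handles along $k>-e$ others.

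These $k$ knots have pairwise linking numbers $-1/e$ and surgery framings $-1/e-1$. The sum of the cores of the handles therefore gives a rational homology class of square
$$-\frac{k^2}{e}-k=\frac{k(k+e)}{-e}>0 .$$
Each surgery inserts a solid torus of meridian slope $1$. So the new boundary is Seifert fibred with Euler number $e+k>0$.

**Removing the exceptional fibres.** Suppose some meridian slope $r=b/a$, in lowest terms, has $a\ge2$. Choose integers with $ab'-ba'=1$ and $0<a'<a$. Then $r'=b'/a'$ is adjacent to $r$ and lies in $(r,\infty)$.

Take a fibred solid torus $V$ around this exceptional fibre with $L\subset\partial V$. Since $L$ has twisting $0$ relative to $\partial V$, we can make $\partial V$ convex while keeping $L$ on it, and $L$ then misses the dividing set. So the dividing slope is $\infty$, and Lemma 4 replaces $r$ by $r'$.

The knot $L$ is still a Legendrian fibre of twisting $0$. The Euler number has increased, so the boundary is still a rational homology sphere, and (F2) makes the filling strong. The denominator has decreased. After finitely many repetitions all meridian slopes are integers, so the boundary is a circle bundle over $S^2$ with Euler number $e'>0$.

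**Reaching $S^3$.** Stabilise $L$ once, and let $N$ be a standard neighbourhood of the result. Its complement $V$ is a solid torus. Choose the trivialisation in which $N$ has meridian slope $0$, and hence dividing slope $1$. Then $V$ has meridian slope $e'$ and dividing slope $-1$.

The slope $\infty$ lies in $(e',-1)$ and is adjacent to the integer $e'$. Apply Lemma 4 with $r'=\infty$. The new boundary is a union of two solid tori whose meridians meet once, so it is $S^3$. By (F2) we have a filling of $S^3$, and it contains the class of positive square. ∎

## 4. Proof of Proposition 3

Let $-q<0$ be the largest twisting of a Legendrian fibre. We first make the fibres of $P\times S^1$ Legendrian. We then embed this piece in the boundary of a simple exact filling, from which $Y$ is obtained by Legendrian surgery.

### Step 1. Making the fibres Legendrian

View $P$ as a disc $D$ with $n-1$ bands. By the Legendrian neighbourhood theorem, we may isotope $\xi$ so that near $D\times S^1$ it equals $\ker(\cos qt\,dx-\sin qt\,dy)$.

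Let $A$ be the vertical annulus over the core of a band. Near its boundary it is ruled by Legendrian fibres, so we can make it convex without changing $\xi$ near $D\times S^1$ [Ho, Proposition 3.1]. Its dividing set has $2q$ endpoints on each boundary circle.

If a dividing arc returned to the circle where it starts, some core circle of $A$ would meet the dividing set in fewer than $2q$ points. This core has dividing curves on both sides, so it can be Legendrian realised. It would then be a Legendrian fibre of twisting greater than $-q$. Hence $2q$ arcs cross $A$. There are no closed dividing curves, since these would bound discs and $\xi$ is tight.

By flexibility, relative to the boundary collars, we may assume that $A$ is ruled by Legendrian circles. Then so is an invariant neighbourhood of $A$, and a further isotopy makes these circles fibres. Do this for each band. Since $D$ together with thin neighbourhoods of the cores is isotopic to $P$, we may assume that all fibres of $P\times S^1$ are Legendrian.

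Call such a structure on $P\times S^1$ *ruled*. It has the form
$$\ker(\cos\theta\,dx-\sin\theta\,dy),\qquad \theta:P\times S^1\to\mathbb R/2\pi\mathbb Z,\qquad \partial_t\theta>0,$$
where $\theta$ has degree $q$ on each fibre.

Let $\gamma$ be the angle of the tangent vector to $c_i$. Then $T_i$ is a ruled convex torus with dividing set $\{\sin(\theta+\gamma)=0\}$. If $\theta+\gamma$ has degree $-p_i$ along $c_i$, the dividing slope is $p_i/q$. Along the whole of $\partial P$, the degree of $\theta$ is $0$ and that of $\gamma$ is $\chi(P)=2-n$. Therefore
$$p_1+\dots+p_n=n-2. \tag{1}$$

The numbers $(q;p_1,\dots,p_n)$ determine $\theta$ up to homotopy. Two homotopic functions with $\partial_t\theta>0$ differ by sliding points along the fibres. So *these numbers determine the ruled structure up to a fibre-preserving isotopy*.

### Step 2. The slopes

By (T1), each reduced fraction $b/a\in(r_i,p_i/q]$, with $a\ge0$, is the slope of a convex torus parallel to $T_i$ with two dividing curves. Realising the class $f$ on it gives a Legendrian fibre of twisting $-a$. Hence
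$$\text{every slope in }(r_i,p_i/q]\text{ has denominator at least }q. \tag{2}$$
In particular, $p_i/q$ is in lowest terms. The interval also omits $\infty=1/0$, so $r_i<p_i/q$.

Define integers $u_i,v_i$ and a slope $m_i$ by
$$p_iv_i-qu_i=1,\qquad 0\le v_i<q,\qquad m_i=u_i/v_i. \tag{3}$$
Then $m_i$ is adjacent to $p_i/q$ and smaller than it. Here $m_i=-1/0$ is read as $-\infty$ when $q=1$. Since $v_i<q$, statement (2) gives
$$m_i\le r_i<p_i/q. \tag{4}$$

### Step 3. If $q\ge2$, at most two of the $v_i$ exceed $1$

For $q\ge2$, each $v_i$ is positive and prime to $q$. By (4), $\sum m_i\le e<0$. By (3) and (1),
$$\kappa:=-q\sum m_i=\sum\Big(\frac1{v_i}-p_i\Big)=2-\sum\Big(1-\frac1{v_i}\Big).$$
Since $\kappa>0$, at most three of the $v_i$ exceed $1$.

If exactly three do, they form one of the spherical triples
$$(2,2,k),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5),$$
and $\kappa$ is $\frac1k$, $\frac16$, $\frac1{12}$ or $\frac1{30}$ respectively. The reduced denominator of $\sum m_i=-\kappa/q$ is then a multiple of $q$. But it divides $v_1\cdots v_n$, which is prime to $q$. This is a contradiction.

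### Step 4. A model

**Claim.** *The ruled piece $P\times S^1$ embeds in the boundary of an exact filling $X_0$, with complement a union of solid tori $N_i$ of meridian slopes $m_i$. If $q=1$, then $X_0$ is homotopy equivalent to $P$. If $q\ge2$, then $X_0=B^4$.*

*Case $q=1$.* The map $(z,t)\mapsto(z,w)$ with $w=(\cos\theta,-\sin\theta)$ identifies the ruled piece with the unit cotangent bundle of $P$, with contact form $w\cdot dz$. We take $X_0$ to be the disc cotangent bundle with rounded corners.

Explicitly, choose a smooth function $h\ge0$ on $\mathbb R^2$ that vanishes exactly on $P$, such that $\{0<h\le1\}$ is an outer collar of $\partial P$ on which $dh\ne0$. Put
$$X_0=\{|w|^2+h(z)\le1\},\qquad \lambda=w\cdot dz-\varepsilon\, d(w\cdot\nabla h).$$
The derivative of $|w|^2+h$ along the Liouville field of $\lambda$ is
$$2|w|^2-2\varepsilon\operatorname{Hess}h(w,w)+\varepsilon|\nabla h|^2,$$
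which is positive on $\partial X_0$ for small $\varepsilon>0$. So $X_0$ is an exact filling. The part of $\partial X_0$ over $P$ is the ruled piece. Over each collar the fibres shrink to points, giving a solid torus of meridian slope $\infty=m_i$.

*Case $q\ge2$.* By Step 3 we may renumber so that $v_i=1$ for $i\ge3$. Change the trivialisation so that $m_i=0$ for $i\ge3$. Then $p_i=1$ for $i\ge3$ by (3), and $p_2=-p_1$ by (1).

In the standard $S^3$, let $T$ bound a standard neighbourhood of the Legendrian unknot with $\operatorname{tb}=-1$. Write
$$S^3=N_1\cup(T\times I)\cup N_2,$$
where $T\times I$ is an invariant neighbourhood of $T$. The torus $T$ has two dividing curves. Their slope and the meridian slopes of the solid tori $N_1$ and $N_2$ are pairwise adjacent. Choose the basis $(c_1,f)$ so that $N_1$ has meridian slope $m_1$ and dividing slope $p_1/q$.

In this basis the meridian of $N_2$, being adjacent to both, has slope $(p_1\pm u_1)/(q\pm v_1)$. With the plus sign it would lie in $(m_1,p_1/q)$. By (T1) it would then be the dividing slope of a torus in $N_1$. The solid torus on the other side of that torus would have meridional dividing curves, contradicting tightness. So the sign is minus.

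In the basis $(c_2,f)=(-c_1,f)$, the solid torus $N_2$ therefore has dividing slope $p_2/q$ and meridian slope $(u_1-p_1)/(q-v_1)$. The latter is $m_2$ by (3), because
$$p_2(q-v_1)-q(u_1-p_1)=1\qquad\text{and}\qquad 0<q-v_1<q.$$

By flexibility we may assume that $T$, and hence $T\times I$, is ruled by Legendrian circles in the class $f$. Remove $n-2$ thin fibred tubes $N_3,\dots,N_n$ from $T\times I$. Each has meridian slope $0$ and dividing slope $1/q$. What remains is a ruled structure on $P\times S^1$ with numbers $(q;p_1,p_2,1,\dots,1)$. By Step 1 it is our ruled piece. This proves the Claim.

### Step 5. The filling

The contact manifold $(Y,\xi)$ is obtained from $\partial X_0$ by replacing each $N_i$ with the tight solid torus $V_i$. Each $N_i$ is tight and has two dividing curves, whose slope $p_i/q$ is adjacent to $m_i$. By (4) and (T3), the replacement is Legendrian surgery on a link. This link has at least one component for each $i$ with $r_i\ne m_i$. By (F3), $(Y,\xi)$ has an exact filling $X$ obtained by attaching some number $k$ of 2-handles to $X_0$.

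If $q=1$, then $r_i\neq m_i$ for all $i$, so $k\ge n$, while $\chi(X_0)=2-n$. If $q\ge2$, then $k\ge1$ because $Y\not\cong S^3$, while $\chi(X_0)=1$. In both cases $\chi(X)\ge2$, and hence $b_2(X)\ge1$. ∎

## 5. Proof of Theorem 1

Suppose $Y=\partial W\subset\mathbb R^4$ has contact type. The Liouville field gives a primitive $\lambda$ of $\omega_{std}$ near $Y$ that restricts to a contact form on $Y$. Since $H^1(Y;\mathbb R)=0$, it differs from the standard radial primitive by an exact form. So it extends to a primitive on $\mathbb R^4$ that is standard outside a compact set.

By Stokes' theorem, $\int_Y\lambda\wedge d\lambda=\int_W\omega_{std}^2>0$. Thus $\xi=\ker\lambda|_Y$ is positive and $W$ is a filling of it. In particular, $\xi$ is tight. For a large ball $B$, the region $Z=B\setminus\operatorname{int}W$ is an exact cobordism from $(Y,\xi)$ to the standard $S^3$.

By Propositions 2 and 3, $(Y,\xi)$ has an exact filling $X$ with $b_2(X)>0$. Scale $X$ down and insert a piece of the symplectisation of $Y$ to match the contact forms. Then $X\cup_YZ$ is an exact filling of $S^3$, so by (F1) it is a ball. But $H_2(Y;\mathbb Q)=0$, so by Mayer–Vietoris $H_2(X;\mathbb Q)$ injects into $H_2(X\cup_Y Z;\mathbb Q)=0$. This contradicts $b_2(X)>0$. ∎
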